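\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Cc}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\mm}{\mathbf m}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On effective Iitaka fibrations for adjoint foliated structures}
\author{Claude}
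\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the effective log Iitaka fibration theorem from pairs to adjoint foliated structures. Fix a dimension, a DCC set of real coefficients and a rational number $t\in[0,1)$. For lc structures with algebraically integrable foliation $\Ff$ and non-negative Iitaka dimension, one multiple of $t(K_\Ff+B^{\mathrm{ninv}})+(1-t)(K_X+B)$ defines the Iitaka fibration. The range of $t$ is optimal. On non-uniruled varieties we prove the same for all foliations. If the variety is moreover smooth, no condition on the singularities of the foliation is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, the ground field is $\Cc$.

Let $(X,B)$ be a projective lc pair with $\kappa(K_X+B)\ge0$. For sufficiently divisible $m$, the system $|\lf m(K_X+B)\rf|$ defines the Iitaka fibration. The \emph{effective log Iitaka fibration conjecture} predicts that one $m$ works for all pairs of a given dimension with coefficients in a given DCC set.

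The case where $K_X+B$ is big is due to Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX14}. For smooth varieties, Birkar and Zhang \cite{BZ16}, building on \cite{FM00}, bounded $m$ in terms of the dimension and two invariants of the general fiber. Chen, Han and Liu \cite[Theorem 1.4]{CHL23} derived the conjecture from the good minimal model conjecture and the conjectural boundedness of complements, which settled dimension $3$. Recently, OpenAI proved the existence of good minimal models and treated smooth varieties and finite sets of rational coefficients \cite{OAIa,OAIb,OAIc}. Hu, Liu and Shen \cite[Corollary 1.2]{HLS26} treated DCC sets of rational numbers.

We study the same problem in the presence of a foliation. An \emph{adjoint foliated structure} $\Aa=(X,\Ff,B,t)$ consists of a normal projective variety $X$, a foliation $\Ff$, a divisor $B$ with coefficients in $[0,1]$ and a number $t\in[0,1]$, such that
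$$K_\Aa:=t(K_\Ff+B^{\mathrm{ninv}})+(1-t)(K_X+B)$$
is $\Rr$-Cartier \cite{PS19,SS23,Cas24}. Here $B^{\mathrm{ninv}}$ is the part of $B$ that is not $\Ff$-invariant. Pairs are the case $t=0$. The natural extension of the conjecture is the following.

\begin{conj}\label{conj}
Let $d$ be a positive integer, $\Gamma\subset[0,1]$ a DCC set, and $t\in[0,1)$ a rational number. There is a positive integer $m=m(d,\Gamma,t)$ with $mt\in\Zz$ and the following property.

If $\Aa=(X,\Ff,B,t)$ is lc, $\dim X=d$, $B\in\Gamma$ and $\kappa(K_\Aa)\ge0$, then $|\lf mK_\Aa\rf|$ defines the Iitaka fibration of $K_\Aa$.
\end{conj}

The value $t=1$ has to be excluded. There the statement fails for algebraically integrable foliated surfaces of general type, by L\"u \cite[Theorem 1.3]{Lu25}. For $t>0$, the earlier results that we know of concern big $K_\Aa$. Surfaces are studied in \cite{PS19,SS23}. Cascini, Liu, Spicer and Svaldi \cite[Theorem 2.1]{CLSS26} proved effective birationality for algebraically integrable foliations in every dimension, and they allow $t$ to vary in a DCC set.

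\medskip
\noindent\textbf{Main results}. We treat every Iitaka dimension.

\begin{thm}\label{main}
Conjecture \ref{conj} holds for the structures such that
\begin{enumerate}
\item $\Ff$ is algebraically integrable, or
\item $X$ is not uniruled.
\end{enumerate}
\end{thm}

The case $t=0$ of (1) is the conclusion of \cite[Theorem 1.4]{CHL23}. Part (2) follows from a stronger statement, which needs neither integrability nor any control of the singularities of $\Ff$.

\begin{thm}\label{nonuni}
For every positive integer $d$ there is a positive integer $m=m(d)$ with the following property.

Let $X$ be a smooth projective non-uniruled variety of dimension $d$, $\Ff\subset T_X$ a saturated subsheaf, and $K_\Ff$ a divisor of $\det\Ff^*$. Let $a\ge1$ and $b\ge0$ be integers, and let $R\ge0$ be an $\Rr$-divisor whose non-zero coefficients are at least $1$. If $D=aK_X+bK_\Ff+R$ has $\kappa(D)\ge0$, then $|\lf mD\rf|$ defines the Iitaka fibration of $D$.
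\end{thm}

Theorem \ref{main}(1) also has a consequence which does not mention foliations.

\begin{cor}\label{family}
Fix $d,\Gamma,t$ as in Conjecture \ref{conj}. There is $m=m(d,\Gamma,t)$ with the following property. Let $f\colon(X,B)\to Z$ be a locally stable contraction onto a smooth projective variety, with $X$ normal of dimension $d$ and $B\in\Gamma$. If $D=K_X+B-tf^*K_Z$ has $\kappa(D)\ge0$, then $|\lf mD\rf|$ defines the Iitaka fibration of $D$.
\end{cor}

We do not prove Conjecture \ref{conj} when $X$ is uniruled and $\Ff$ is not algebraically integrable, and our constants are not explicit. Several of our inputs are recent preprints; they are stated in Section \ref{known}. The results of OpenAI and of \cite{HLS26} enter only through Theorem \ref{input}(1)(2) in dimension at most $d$. These two statements also follow from the conjectures assumed by Chen, Han and Liu (see \cite[Proposition 3.1]{CHL23}).

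\medskip
\noindent\textbf{Idea of the proof}. Suppose that $\Ff$ is algebraically integrable and $\Aa$ is klt. We first pass to the Iitaka fibration obtained by \emph{increasing} $t$. Its fibers are birational to ordinary log Calabi--Yau pairs, and the foliation descends to its base. The moduli part that arises from $K_\Ff$ is the difference of two ordinary moduli parts, so it has bounded denominators. The remaining fibration is of Fano type, and Birkar's theorems apply to it. In the lc case we restrict to a component of $\lf B\rf$ and bring sections back by taking norms. A similar induction, through Stein degrees, is used for pairs in \cite{OAIc}.

\medskip
\noindent\textbf{Structure of the paper}. Section \ref{s2} fixes notation and lists the results that we quote. Section \ref{s3} concerns canonical bundle formulas and minimal models. Section \ref{s4} treats the klt case. Theorem \ref{main}(1) and Corollary \ref{family} are proved in Section \ref{s5}, and Theorems \ref{nonuni} and \ref{main}(2) in Section \ref{s6}.

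\section{Preliminaries}\label{s2}
Our terminology follows \cite{KM98}, and \cite{BZ16} for generalized pairs. We write $a(v,X,B)$ for log discrepancies. For $\sigma_v$, $N_\sigma$ and $\kappa_\sigma$ see \cite{Nak04}. A number is \emph{bounded} if it is bounded in terms of the data fixed in the statement being proved.

\subsection{Divisors and Iitaka fibrations}
For an $\Rr$-divisor $D$ on a normal projective variety $X$, we view $H^0(D)=H^0(\lf D\rf)$ inside the function field $\K(X)$. If $\kappa(D)\ge0$, let $I(D)$ be the subfield generated over the ground field by the ratios of elements of $H^0(kD)$, for all $k$. It is algebraically closed in $\K(X)$ and has transcendence degree $\kappa(D)$. We have $I(D)\subset I(D+D')$ if $\kappa(D')\ge0$.

We say that $mD$, or $|\lf mD\rf|$, \emph{defines the Iitaka fibration} if $H^0(mD)\ne0$ and the ratios of its elements generate $I(D)$. This property passes to multiples of $m$.

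A nef $\Qq$-divisor is \emph{abundant} if, on some birational model, it is $\Qq$-linearly equivalent to the pullback of a nef and big divisor by a contraction. Equivalently, its Iitaka and numerical dimensions agree \cite[Proposition 2.1]{Kaw85}. This can be checked after an alteration.

\subsection{Valuations and forms}
A \emph{valuation} on a function field $\K$ means $v=c\ord_E$, where $c\in\Qq_{\ge0}$ and $E$ is a prime divisor on a normal model. This class is stable under restriction to subfields. If $D$ is an $\Rr$-Cartier divisor on a projective model of a subfield of $\K$, then $v(D)$ is the value of $v$ on its pullback.

Let $\omega_{\K/\K'}$ be the top exterior power of $\Omega_{\K/\K'}$. For $0\neq\xi\in\omega_{\K/\Cc}^{\otimes k}$ put
$$\ell_v(\xi)=c(\mult_E\ddiv\xi+k).$$
For $0\neq\xi\in\omega_{\K/\K'}^{\otimes k}$ put $\ell_v(\xi)=\ell_v(\xi\otimes\omega'^k)-k\ell_{v|\K'}(\omega')$, where $0\ne\omega'\in\omega_{\K'/\Cc}$ is arbitrary. These orders are additive in towers of fields. By the Hurwitz formula they are unchanged by finite extensions. They are a form of the weight functions of \cite{MN15,Tem16}. We write $\ell_E$ when $v=\ord_E$, and we restrict $v$ to subfields tacitly.

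\begin{lem}\label{dlog}
For every transcendence basis $y_1,\dots,y_r$ of $\K/\K'$, the form $d\log y=\bigwedge_id\log y_i$ satisfies $\ell_v(d\log y)\ge0$. Equality holds for some basis.
\end{lem}
\begin{proof}
Call a transcendence basis over $\Cc$ \emph{adapted} if $v$ is trivial, or if one element has non-zero value and the others are units with algebraically independent residues. In the second case the logarithmic differentials of its elements form a basis of $\Omega(\log E)$ at the generic point of $E$. Take an adapted basis $x$ of $\K'$. Then $\ell_v(d\log y)=\ell_v(d\log y\wedge d\log x)\ge0$. Equality holds when $y$ completes $x$ to an adapted basis of $\K$.
\end{proof}

\subsection{Adjoint foliated structures}
Put $s=t/(1-t)$ and $B^n=B^{\mathrm{ninv}}$. To a triple $(X,\Ff,B)$ we attach
$$L=K_\Ff+B^n,\qquad D=K_X+B+sL=\tfrac1{1-t}K_\Aa.$$
If $t=0$, we get the same $D$ from $\Ff=0$ and $s=1$. So \emph{we fix a rational number $s>0$ from now on}. The triple is \emph{lc} if, for every projective birational morphism $\pi\colon\hat X\to X$ from a normal variety, the divisor $\hat D$ attached to $\hat B=\pi^{-1}_*B+\mathrm{Exc}(\pi)$ satisfies $\hat D\ge\pi^*D$. Here $\mathrm{Exc}(\pi)$ is the reduced exceptional divisor. In this case $H^0(k\hat D)=H^0(kD)$ for all $k$.

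Let $\iota(E)$ be $0$ if $E$ is invariant and $1$ otherwise. For a positive integer $p$ we will use the DCC set
$$\Phi(p)=\Big\{1-\frac{j}{pe(1+s\iota)}\ \Big|\ \iota\in\{0,1\},\ e\in\Zz_{>0},\ j\in\Zz,\ 0\le j\le p(1+s\iota)\Big\}.$$

Suppose that $\Ff$ is algebraically integrable. Let $\K_0\subset\K=\K(X)$ be its field of first integrals, and $q=\trdeg\K_0$. Choose non-zero $\omega_0\in\omega_{\K_0/\Cc}$ and $\theta\in\omega_{\K/\K_0}$, and put $\omega=\theta\otimes\omega_0$. Then $K_X=\ddiv\omega$, and $K_X-K_\Ff$ is the divisor of $\omega_0$ as a rational section of $\Omega_X^q$. An adapted basis shows that $\omega_0$ has order $\ell_E(\omega_0)$ in $\Omega^q(\log E)$. It also shows that $E$ is invariant exactly when $\ord_E$ is non-trivial on $\K_0$. Hence
\begin{equation}\label{coef}
\begin{aligned}
\mult_EL&=\ell_E(\theta)-\iota(E)(1-b_E),\\
\mult_ED&=\ell_E(\omega)+s\ell_E(\theta)-(1+s\iota(E))(1-b_E),
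\end{aligned}
\end{equation}
where $b_E=\mult_EB$. The triple is lc if and only if $v(D)\le\ell_v(\omega)+s\ell_v(\theta)$ for all $v$.

The next inequalities are known in other language (cf.\ \cite{ACSS21,Cas24}).

\begin{lem}\label{ineq}
Let $v$ be a valuation on $\K$.
\begin{enumerate}
\item Let $(X,\Sigma)$ be log smooth with $\Sigma$ reduced. If the saturated conormal sheaf of $\Ff$ in $\Omega_X(\log\Sigma)$ is a subbundle, then $v(K_\Ff+\Sigma^n)\le\ell_v(\theta)$.
\item If $\Ff$ is induced by a locally stable contraction $f\colon(X,\Delta)\to Z$ with $Z$ smooth, then $v(K_{X/Z}+\Delta)\le\ell_v(\theta)$.
\item If $X$ is $\Qq$-factorial and klt, then $\ell_v(\theta)-v(K_\Ff)\le a(v,X,0)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Near the center of $v$, the divisor $K_\Ff+\Sigma^n$ has a generator of the form $d\log y$. Apply Lemma \ref{dlog}.

(2) If $v$ is trivial on $\K_0$, this is log canonicity of the generic fiber. Otherwise, after a birational base change, $v|_{\K_0}$ is a multiple of $\ord_Q$ for a smooth divisor $Q\subset Z$. The claim is then $a(v,X,\Delta+f^*Q)\ge0$.

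(3) On a local index one cover, $K_X-K_\Ff=\ddiv\varphi$, and $\omega_0/\varphi$ is a reflexive form on a klt variety. It is regular on every resolution \cite{GKKP11}. Thus $\ell_v(\omega_0)\ge v(K_X-K_\Ff)$, which is the claim.
\end{proof}

We call $(X,\Ff,B)$ \emph{toroidal} if $\Ff$ is induced by a toroidal contraction $f\colon(X,\Sigma)\to(Z,\Sigma_Z)$ of projective log smooth pairs and $\Supp B\subset\Sigma$. Then $K_\Ff+\Sigma^n=K_X+\Sigma-f^*(K_Z+\Sigma_Z)$, and the triple is lc by Lemma \ref{ineq}(1). By \cite{AK00,ADK13}, every model is dominated by a toroidal one such that $\Sigma$ contains the exceptional divisors and the preimage of any given divisor.

A \emph{modification} of a toroidal triple is a higher toroidal model with boundary $\pi_*^{-1}B+\mathrm{Exc}(\pi)$. If $\lf B\rf=0$ and $pB$ is integral, we use $\pi_*^{-1}B+(1-\frac1p)\mathrm{Exc}(\pi)$ instead. In both cases $D$ and $L$ are replaced by their pullbacks plus effective exceptional divisors.

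\subsection{Known results}\label{known}

\begin{thm}\label{input}
Let $(X,B)$ be a projective lc $\Qq$-pair of dimension at most $d$.
\begin{enumerate}
\item \textup{(\cite[Theorem 11.1]{OAIa})} If $K_X+B$ is pseudo-effective, then $(X,B)$ has a good minimal model.
\item \textup{(\cite[Theorem 1.2]{OAIb}, \cite{OAIc}, \cite[Theorem 1.6]{HLS26})} Let $B\in\Phi$ for a DCC set $\Phi\subset\Qq$. Let $g\colon X\to T$ be a contraction, possibly onto a point, with $K_X+B\sim_{\Qq,T}0$. There is $p=p(d,\Phi)$ such that the canonical bundle formula can be written as $p(K_X+B)\sim pg^*(K_T+B_T+\mathbf M_T)$ with $p\mathbf M$ b-Cartier.
\item \textup{(\cite{BFMT25})} The moduli part $\mathbf M$ in (2) is b-semi-ample.
\end{enumerate}
\end{thm}

Adding the pullback of a sufficiently ample divisor gives (1) over a projective base. It also follows from (1) that an MMP with scaling of an ample divisor terminates for every projective $\Qq$-factorial generalized dlt $\Qq$-pair \cite{HL22,TX24}.

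\begin{thm}[Birkar]\label{birkar}
Fix $d$ and $\ep>0$. All varieties below are projective of dimension at most $d$.
\begin{enumerate}
\item \textup{(\cite{Bir21})} The $\ep$-lc Fano varieties form a bounded family.
\item \textup{(\cite[Theorem 1.1]{Bir23a})} If $X$ is $\ep$-lc, $N$ is a nef and big integral divisor and $N-K_X$ is pseudo-effective, then $|mN|$ is birational for a bounded $m$.
\item \textup{(\cite[Theorem 1.1]{Bir23b})} Let $(X,B)$ be $\ep$-lc and let $X\to T$ be a contraction with $K_X+B\sim_{\Qq,T}0$ and $-K_X$ big over $T$. Then the generalized pair induced on $T$ is $\delta$-lc for some $\delta=\delta(d,\ep)>0$.
\item \textup{(\cite{Bir22}; see also \cite{BQ26,OAIc})} Let $(X,B)$ be a geometrically integral lc pair over a function field $k$, with $K_X+B\sim_\Qq0$. For each component $S$ of $\lf B\rf$, the algebraic closure of $k$ in $\K(S)$ has degree over $k$ bounded in terms of $d$.
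\end{enumerate}
\end{thm}

We use the ACC for pseudo-effective thresholds of Cascini, Liu, Spicer and Svaldi \cite[Theorem 2.6]{CLSS26} in its general form, with a boundary and a nef part. Only the following case is needed.

\begin{thm}[\cite{CLSS26}]\label{acc}
Fix $d$, $p$ and a DCC set $\Gamma$. Let $(X,\Ff,B+C)$ be toroidal of dimension at most $d$, where $B,C\in\Gamma$ have no common component. Let $pM$ be a nef Cartier divisor. Write $D_x$ for the divisor attached to $B+xC$, and assume that $D_1+M$ is pseudo-effective. Then the numbers
$\inf\{x\ge0\mid D_x+M\text{ is pseudo-effective}\}$
form an ACC set.
\end{thm}

A prime divisor $S$ is \emph{rigid} for a pseudo-effective divisor $H$ if $H-\ep S$ is not pseudo-effective for any $\ep>0$. In that case $\sigma_S(H)=0$.

\begin{lem}\label{gap}
Fix $d$, $p$ and a DCC set $\Gamma$. There are $\delta\in(0,1)$ and a finite set $\Gamma_0$ with the following property. Let $(X,\Ff,B)$ be toroidal of dimension at most $d$ with $B\in\Gamma$, let $pM$ be nef and Cartier, and assume that $H=D+M$ is pseudo-effective. Then the components of $B$ that are rigid for $H$ have coefficients in $\Gamma_0$. If $C$ is the reduced sum of the other components, then $H-\delta C$ is pseudo-effective.
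\end{lem}
\begin{proof}
The coefficient of a rigid component $S$ is the threshold of $S$ with respect to the rest of $B$. So it lies in an ACC set and in $\Gamma$, hence in a finite set. By convexity, the threshold of the non-rigid part of $B$ with respect to the rigid part is less than $1$. By Theorem \ref{acc} it is bounded away from $1$. Finally, the non-zero elements of $\Gamma$ are bounded away from $0$.
\end{proof}

\section{Canonical bundle formulas and minimal models}\label{s3}

Let $\K'$ be algebraically closed in a function field $\K$. Let $(Y,\Theta)$ be a projective log smooth lc pair over $\K'$ with function field $\K$ and $\kappa(K_Y+\Theta)=0$. A \emph{generator of degree $k$} is a non-zero section $\xi\in\omega_{\K/\K'}^{\otimes k}$ of $k(K_Y+\Theta)$. It is unique up to $\K'^*$. For a valuation $w$ on $\K'$ put
$$\mm_\xi(w)=\inf\{\ell_v(\xi)\mid v|_{\K'}=w\}.$$

\begin{prop}\label{cbf}
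Assume that $\trdeg\K\le d$ and $\Theta\in\Phi$, where $\Phi\subset\Qq$ is a DCC set. There is a generator $\xi$ of degree $p=p(d,\Phi)$ and a semi-ample Cartier divisor $M$ on a projective model of $\K'$ such that $\mm_\xi(w)=w(M)$ for all $w$. The infimum is always attained.
\end{prop}
\begin{proof}
Extend $(Y,\Theta)$ to a projective log smooth pair with horizontal boundary, and pass to a relative good minimal model. We obtain $(X,\Theta_X)\to T$ as in Theorem \ref{input}(2), with $\K(T)=\K'$. The linear equivalence there is given by a generator $\xi$ of degree $p$. Let $Q$ be a prime divisor on a model of $T$, with coefficient $b_Q$ in the discriminant. If $v|_{\K'}=\ord_Q$, then
$$a(v,X,\Theta_X)=\tfrac1p\ell_v(\xi)+1-b_Q-\mult_Q\mathbf M.$$
By the definition of $b_Q$, the minimum of the left side is $1-b_Q$. So $\mm_\xi$ is given by $p\mathbf M$, and we conclude by Theorem \ref{input}(2)(3).
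\end{proof}

The nefness in the next proposition goes back to \cite{ACSS21}.

\begin{prop}\label{zar}
Let $(X,\Ff,B)$ be toroidal, with $B$ rational and $D$ pseudo-effective. On every sufficiently high modification we can write $L=P+N$ so that the following hold.
\begin{enumerate}
\item $P$ is nef and abundant, $N\ge0$, and $\Supp N\subset\Sigma$. On the generic fiber $F$ of $f$ we have $I(P|_F)=I(L|_F)$.
\item For every non-trivial valuation $v$, the number
$$c(v):=\ell_v(\omega)+sv(P)-v(D)+\sigma_v(D)$$
satisfies $c(v)\ge\ell_v(\theta)-v(P)\ge v(N)$. If $\lf B\rf=0$, then $c(v)>0$.
\end{enumerate}
\end{prop}
\begin{proof}
\noindent\textbf{Step 1}. We construct $P$ and prove everything except that it is nef and abundant.

Let $G=\Sigma-\Sigma^n$. Then $L=K_X+B^n+G-f^*(K_Z+\Sigma_Z)$, and $L|_F=\frac1{1+s}D|_F$ is pseudo-effective. Run an MMP for $K_X+B^n+G$ over $Z$, ending with a good minimal model $X'$. Primes denote pushforwards to $X'$. On a modification dominating $X'$, let $P$ be the pullback of $L'$. Then $N=L-P$ is effective and exceptional over $X'$, and we may include its support in $\Sigma$. Also $I(P|_F)=I(L|_F)$.

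Since $B\le B^n+G$, the pair $(X',B')$ is dlt, and it is klt if $\lf B\rf=0$. Moreover,
$$a(v,X',B')\ge a(v,X',B'^n+G')=\ell_v(\theta)-v(P)+a(v|_{\K_0},Z,\Sigma_Z)\ge\ell_v(\theta)-v(P).$$
Let $A$ be ample on $X$. A section of $k(D+\ep A)$ is also a section of $k(D'+\ep A')$. Letting $\ep\to0$ gives $v(D)-\sigma_v(D)\le v(D')$, that is, $c(v)\ge a(v,X',B')$. Modifications do not change $v(D)-\sigma_v(D)$. Together with Lemma \ref{ineq}(1), this proves (2).

\medskip
\noindent\textbf{Step 2}. We record a comparison principle and reduce to a locally stable family.

Let $X_1$ be a normal variety fibered over a smooth base, with relative top form $\theta$. Let $\mu\colon X_2\to X_1$ be an alteration, and let $L_i$ be $\Qq$-Cartier on $X_i$. Suppose that
\begin{itemize}
\item $L_2$ is $\mu$-nef, and $L_2=\mu^*L_1$ over the generic point of the base,
\item $v(L_2)\le\ell_v(\theta)$ for all $v$, and
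\item $\mult_EL_1\ge\ell_E(\theta)$ for all vertical prime divisors $E\subset X_1$.
\end{itemize}
Then $L_2\le\mu^*L_1$, by the negativity lemma on the Stein factorization of $\mu$. The third condition holds for $L'$. It also holds for the relative canonical divisor plus any effective divisor.

Take a weakly semistable model $\tilde X\to\tilde Z$ of $f$ over an alteration of $Z$ \cite{AK00}. Let $\tilde B$ be the transform of $B^n$ plus the horizontal exceptional divisors. Then $(\tilde X,\tilde B)\to\tilde Z$ is locally stable, and so is a relative good minimal model $(\tilde X',\tilde B')$. Put $\tilde P=K_{\tilde X'/\tilde Z}+\tilde B'$.

The divisors $\tilde P$ and $L'$ have the same pullback over the generic point of $Z$. If $\tilde P$ is nef, the comparison principle applies to them in both directions, by Lemma \ref{ineq}. Their pullbacks are then equal. It remains to show that $\tilde P$ is nef and abundant.

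\medskip
\noindent\textbf{Step 3}. We cover $\tilde Z$ by open sets over which $\tilde P$ comes from a stable family.

Let $h\colon W\to\tilde Z$ be the relative ample model, so that $\tilde P$ is $\Qq$-linearly equivalent to the pullback of a divisor $P_W$. For a closed point $z\in\tilde Z$, choose an snc divisor $\Sigma_z$ having $z$ as a stratum. Adding its pullback to $(\tilde X',\tilde B')$ gives an lc pair. By Theorem \ref{input}(3) there is $\Delta_z\ge0$ such that $P_W\sim_\Qq K_{W/\tilde Z}+\Delta_z$ and $(W,\Delta_z+h^*\Sigma_z)$ is lc. Hence $(W,\Delta_z)$ is a stable family over a neighborhood $U_z$ of $z$ \cite[Theorem 4.54]{Kol23}.

After an alteration of $\tilde Z$, this family extends to a stable family that is pulled back from one of maximal variation \cite[\S6]{KP17}. The relative log canonical divisor of the latter is nef and big \cite[Proposition 2.15]{PX17}. So that of the extension is nef and abundant.

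Finitely many $U_z$ cover $\tilde Z$. By the comparison principle, on one smooth alteration $\mu$ of $W$ we have
$$\mu^*P_W\sim_\Qq P_i+E_i,\qquad E_i\ge0,\qquad\textstyle\bigcap_i\Supp E_i=\emptyset,$$
with each $P_i$ nef and abundant. Thus $\mu^*P_W$ is nef and $\kappa(\mu^*P_W)\ge0$.

We may assume that its Iitaka fibration is a morphism, with very general fiber $Y$. Then $\kappa(P_i|_Y)=0$, so $P_i|_Y\sim_\Qq0$. The divisors $E_i|_Y$ are therefore $\Qq$-linearly equivalent and have Iitaka dimension $0$, so they coincide. They have no common point, so they vanish, and $\mu^*P_W|_Y\sim_\Qq0$. By Zariski's lemma on an equidimensional model over a smooth base, the nef divisor $\mu^*P_W$ is pulled back from the base of its Iitaka fibration. Hence it is abundant.
\end{proof}

\begin{lem}\label{mm}
Let $X$ be smooth and projective, and let $H=K_X+\Lambda+M$ be a pseudo-effective $\Qq$-divisor. Here $M$ is a nef $\Qq$-divisor and $\Lambda=\sum\lambda_EE\ge0$ has snc support. Assume that
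\begin{equation}\label{excess}
\sigma_E(H)>\lambda_E-1
\end{equation}
whenever $\lambda_E>1$. Then there is a birational contraction $X\dashrightarrow X_1$ with the following properties. It contracts exactly the components of $N_\sigma(H)$, the pushforward $H_1$ is nef, and $(X_1,\Lambda_1+M)$ is $\Qq$-factorial generalized dlt. On a common resolution, the pullback of $H$ exceeds that of $H_1$ by an effective divisor exceptional over $X_1$.

If \eqref{excess} holds for all $E$ and $M$ is abundant, then $H_1\sim_\Qq K_{X_1}+\Delta_1$ for a klt pair $(X_1,\Delta_1)$, and $H_1$ is semi-ample. In this case $\kappa(K_X+\Delta+M)\ge0$ for some boundary $\Delta\le\Lambda$.
\end{lem}
\begin{proof}
Obtain $\Delta$ from $\Lambda$ by replacing each $\lambda_E\ge1$ that satisfies \eqref{excess} by $1-\eta$, for a small rational $\eta>0$. Then $R=\Lambda-\Delta$ is strictly smaller than $N_\sigma(H)$ along $\Supp R$. So $H-R$ is pseudo-effective, and the support of $N_\sigma(H-R)=N_\sigma(H)-R$ equals that of $N_\sigma(H)$. An MMP for $(X,\Delta+M)$ therefore contracts $R$ and ends with the required model. In the second case $(X,\Delta)$ is klt, and we may replace $M$ by an effective divisor that keeps it klt. Then Theorem \ref{input}(1) applies.
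\end{proof}

In Proposition \ref{zar} we have $D=K_X+\Lambda+sP$ with $\Lambda=B+sN$, and $c(\ord_E)=\sigma_E(D)-\lambda_E+1$. So Lemma \ref{mm} applies to $D$, and its second part applies if $\lf B\rf=0$.

\section{The klt case}\label{s4}

\begin{lem}\label{fano}
Fix $d$, $p$ and $\ep>0$. Let $X$ be a projective $\Qq$-factorial $\ep$-lc variety of dimension at most $d$. Let $H\sim_\Qq K_X+\Delta$ be semi-ample, where $(X,\Delta)$ is klt and $pH$ is integral. If $X$ is of Fano type over the ample model $T$ of $H$, then a bounded multiple of $H$ defines the Iitaka fibration.
\end{lem}
\begin{proof}
If $H$ is big, apply Theorem \ref{birkar}(2). Otherwise, after a $K_X$-MMP over $T$, there is a Mori fiber space $g\colon X\to X_1$ over $T$. Apply Theorem \ref{birkar}(3) with a general boundary. It shows that the $\Qq$-factorial variety $X_1$ is $\delta$-lc, and that the fibers over its codimension one points have multiplicities at most $1/\delta$.

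Let $k$ be the order of $pH$ in the class group of the geometric generic fiber $F$ of $g$. The associated cyclic cover is an $\ep$-lc Fano variety of volume $k\operatorname{vol}(-K_F)$. So $k$ is bounded, by Theorem \ref{birkar}(1). Hence $kpH\sim kp\,g^*H_1$, where $H_1$ has bounded denominators. By \cite[Theorem 0.2]{Amb05}, $H_1$ is $\Qq$-linearly equivalent to a klt log canonical divisor, and $X_1$ is of Fano type over $T$. We conclude by induction on the dimension.
\end{proof}

\begin{prop}\label{klt}
Fix $d$ and $p_0$. Let $(X,\Ff,B)$ be toroidal of dimension $d$, with $\lf B\rf=0$, $p_0B$ integral and $D$ pseudo-effective. Then a bounded multiple of $D$ defines the Iitaka fibration.
\end{prop}
\begin{proof}
Below, $p$ is a bounded multiple of $p_0$, which we replace by bounded multiples finitely many times.

\medskip
\noindent\textbf{Step 1}. We construct two fibrations whose fibers have log Kodaira dimension $0$.

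Write $L=P+N$ as in Proposition \ref{zar}. By Lemma \ref{mm}, $\kappa(D)\ge0$. Put
$$\K_1=I(D+L),\qquad\K_2=I(L|_F).$$
After a modification, $X$ maps to models of both fields. Let $Y_1$ and $Y_2$ be the generic fibers. Since $D|_F=(1+s)L|_F$, we have $\K_1\subset\K_2$. For $a,b\ge0$, the divisor $aD+bL$ has Iitaka dimension $0$ on $Y_1$ and on $Y_2$.

As $I(P)\subset\K_1$, the divisor $P$ is $\Qq$-linearly equivalent to the pullback of a nef and abundant divisor on a model of $\K_1$. Thus $L|_{Y_1}\sim_\Qq N|_{Y_1}$, and $\K_2=I(P|_F)$ is algebraic over $\K_0\K_1$.

Obtain $\Theta$ from $B$ by raising the coefficients along $\Supp N$ to $1$. With $\Delta$ as in Lemma \ref{mm} and $b\gg0$,
$$K_X+\Delta+sP\le K_X+\Theta+sP\le D+bN.$$
So $K_X+\Theta$ has Iitaka dimension $0$ on $Y_1$ and on $Y_2$. Proposition \ref{cbf} gives generators $\xi$ for $(Y_1,\Theta)$ and $\tau_0$ for $(Y_2,B)$, both of degree $p$. Note that $\tau_0$ is also a generator for $(Y_2,\Theta)$.

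\medskip
\noindent\textbf{Step 2}. We descend $\Ff$ and $\mm_{\tau_0}$ to $\K_1$.

Let $y_1,\dots,y_r\in\K_1$ be a transcendence basis of $\K_2/\K_0$, and let $\zeta=d\log y\in\omega_{\K_2/\K_0}$. Let $\tau$ be a generator of degree $k$ for $(Y_2,B)$ such that $\mm_\tau(w)\ge0$ whenever $w$ is trivial on $\K_1$. We claim that
\begin{equation}\label{claim}
\tau\otimes\zeta^{k}\text{ is a section of }kL|_{Y_1}.
\end{equation}
Let $E\subset Y_1$ be a prime divisor and $w=\ord_E|_{\K_2}$. By \eqref{coef} we need $\ell_E(\tau)+k\ell_w(\zeta)\ge k\iota(E)(1-b_E)$. If $w$ is trivial, this holds because $\tau$ is a generator. Otherwise both terms on the left are non-negative, which settles the case $\iota(E)=0$. If $\iota(E)=1$, then $w$ is trivial on both $\K_0$ and $\K_1$. So $\zeta$ is regular at $w$, and $\ell_w(\zeta)\ge1$. This proves \eqref{claim}.

Two non-zero sections of $kL|_{Y_1}$ have ratio in $\K_1$. We use this twice. First vary $\tau$. We find that the Iitaka field of the semi-ample divisor giving $\mm_{\tau_0}$ lies in $\K_1$. So there is a generator $\tau_1=u\tau_0^k$, with $u\in\K_2^*$, such that $\mm_{\tau_1}$ is given by a semi-ample divisor on a model of $\K_1$. At this point $k$ is not bounded.

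Next vary $y$. We find that the kernel of the surjection $\Omega_{\K_1}\otimes\K_2\to\Omega_{\K_2/\K_0}$ has Pl\"ucker coordinates in $\K_1$. So $\Ff$ projects onto a distribution $\Gg$ of rank $r$ on a model of $\K_1$. The images of the general leaves of $\Ff$ are $r$-dimensional algebraic subvarieties tangent to $\Gg$. Hence $\Gg$ is an algebraically integrable foliation. Its field of first integrals $\K_3$ lies in $\K_0$, and $\omega_{\K_2/\K_0}=\omega_{\K_1/\K_3}\otimes\K_2$.

Fix $y$, and let $\theta_V=d\log y\in\omega_{\K_1/\K_3}$, with image $\zeta$. Lemma \ref{dlog}, applied to $\K_1/\K_3$ and to $\K_2/\K_0$, gives
\begin{equation}\label{defect}
\ell_w(\zeta)\ge\ell_{w|\K_1}(\theta_V)\quad\text{for every valuation $w$ on $\K_2$.}
\end{equation}
Every valuation on $\K_1$ has an extension for which equality holds. Indeed, a transcendence basis $x$ of $\K_0/\K_3$ is also one of $\K_2/\K_1$. Take $w$ over the Gauss extension to $\K_1(x)$. Then $d\log x$ has order $0$ both for $\K_2/\K_1$ and for $\K_0/\K_3$. Equality follows from additivity in the two towers from $\K_3$ to $\K_2$.

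\medskip
\noindent\textbf{Step 3}. We replace $\tau_1$ by a generator of bounded degree.

For a prime divisor $E\subset Y_1$ with $w=\ord_E|_{\K_2}$ non-trivial, write $w=e_E\ord_Q$. Since $\mm_{\tau_1}(w)=0$,
$$\alpha_E:=\tfrac1{kp}\ell_E(\tau_1)=\tfrac1p\big(\ell_E(\tau_0)-\mm_{\tau_0}(w)\big)\in\tfrac1p\Zz_{\ge0}.$$
Take a smooth projective model $W$ of $\K_2$ over $\K_1$ on which all these $Q$ appear. Define $\Theta_W$ by
$$1-\mult_Q\Theta_W=\max\big(\{0\}\cup\{(1-\mult_E\Theta-\alpha_E)/e_E\mid E\text{ lies over }Q\}\big).$$
Then $\Theta_W\in\Phi(p)$, and after blowing up we may assume that $(W,\Theta_W)$ is log smooth.

A form $\rho$ of degree $jkp$ is a section of $jkp(K_W+\Theta_W)$ if and only if $\tau_1^j\otimes\rho$ is a section of $jkp(K_{Y_1}+\Theta)$. This follows from the definition, except for the necessity of $\ell_Q(\rho)\ge0$. For that, take $v$ over $\ord_Q$ with $\ell_v(\tau_1)=0$ and use that $(Y_1,\Theta)$ is lc. Every generator for $(Y_1,\Theta)$ of this degree has the form $\tau_1^j\otimes\rho$, by restriction to $Y_2$. Hence $\kappa(K_W+\Theta_W)=0$.

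Enlarge $p$, replacing $\xi$ by a power, and let $\rho$ be a generator of degree $p$ for $(W,\Theta_W)$ as in Proposition \ref{cbf}. Define $\tau$ by $\xi=\tau\otimes\rho$. A power of $\tau$ is a $\K_1^*$-multiple of a power of $\tau_1$. So $\mm_\tau$ is given by a semi-ample $\Qq$-divisor $pM_2$ on a model of $\K_1$. Minimizing in two stages gives
$$\mm_\xi(w)=w(pM_2)+\mm_\rho(w)\quad\text{for every valuation $w$ on $\K_1$.}$$
Therefore $pM_2$ is Cartier on a high model. Let $pM_1$ be the semi-ample Cartier divisor giving $\mm_\xi$.

\medskip
\noindent\textbf{Step 4}. We construct a structure on a model $V$ of $\K_1$ with the same sections as $D$.

Fix $0\ne\omega_V\in\omega_{\K_1/\Cc}$. From now on we compute $K_X$ and $K_\Ff$ from the formal roots $\omega=(\xi\otimes\omega_V^p)^{1/p}$ and $\theta=(\tau\otimes\zeta^p)^{1/p}$. This changes $D$, $L$ and $P$ by principal divisors divided by a bounded integer, and it does not change $c(v)$. For a valuation $w$ on $\K_1$ put
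$$\mu_1(w)=\ell_w(\omega_V)+w(M_1),\qquad\mu_2(w)=\ell_w(\theta_V)+w(M_2).$$
For $v$ over $w$, write $\ell_v(\omega)=\mu_1(w)+\alpha(v)$ and $\ell_v(\theta)=\mu_2(w)+\beta(v)$. By Step 3 and \eqref{defect}, the functions $\alpha$ and $\beta$ are non-negative, and each of them vanishes at some $v$ over $w$. On prime divisors they take values in $\frac1p\Zz$.

By \eqref{claim}, $L|_{Y_1}\ge0$, so $L|_{Y_1}=N|_{Y_1}$. Hence $P$ is exactly the pullback of a nef and abundant divisor $P_V$ on a model of $\K_1$. Taking $\beta(v)=0$ in Proposition \ref{zar}(2) gives
\begin{equation}\label{PV}
w(P_V)\le\mu_2(w).
\end{equation}
Next, $(D+bN)|_{Y_1}\ge(K_X+\Theta)|_{Y_1}\ge0$ for $b\gg0$. This divisor has Iitaka dimension $0$, and $\kappa(D)\ge0$. It follows that $D|_{Y_1}\ge0$. So all sections of multiples of $D$ and of $D+L$ lie in $\K_1$. If $\K_1=\Cc$, we are done.

Choose a toroidal model $(V,\Sigma_V)$ for $\Gg$ on which $M_1,M_2,P_V$ are defined. We require that each prime divisor $E\subset X$ which is non-trivial on $\K_1$ restricts to $e_E\ord_Q$ for a prime divisor $Q\subset V$. For a prime divisor $Q\subset V$ put
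$$\gamma_Q=\max\Big(\{\eta\}\cup\Big\{\frac{(1+s\iota(E))(1-b_E)-\alpha(E)-s\beta(E)}{e_E}\ \Big|\ E\subset X\text{ lies over }Q\Big\}\Big),$$
where $0<\eta<\frac12$ is chosen below. For all but finitely many $Q$, independently of $\eta$, we have $\gamma_Q=1+s\iota(Q)$. We choose $V$ so that $\Sigma_V$ contains the other $Q$ and the supports of $K_V,K_\Gg,M_1,M_2,P_V$. For each $Q\subset\Sigma_V$ fix $v_Q$ over $\ord_Q$ with $\alpha(v_Q)=0$. Take $\eta=\frac1{pe}$, with $e$ an integer so large that $\eta<c(v_Q)$ for all these $Q$.

Define $H$ by $\mult_QH=\mu_1(Q)+s\mu_2(Q)-\gamma_Q$. Then
$$H=K_V+B_V+s(K_\Gg+B_V^n)+M,\qquad M=M_1+sM_2,$$
where $(1+s\iota(Q))(1-\mult_QB_V)=\gamma_Q$. Since $\K_3\subset\K_0$, we have $\iota(E)\le\iota(Q)$ for $E$ over $Q$. After enlarging $p$, we therefore have $B_V\in\Phi(p)$ and $\lf B_V\rf=0$, and $pM$ is nef and Cartier.

By \eqref{coef}, $e_E\mult_QH\le\mult_ED$, with equality if $E$ attains the maximum. Thus $H^0(kH)\subset H^0(kD)$. Conversely, if $0\ne u\in H^0(kD)$ and $Q\subset\Sigma_V$, then
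\begin{equation}\label{bound}
\tfrac1k\ord_Q(u)\ge\sigma_{v_Q}(D)-v_Q(D)=c(v_Q)-\mu_1(Q)-s\mult_QP_V.
\end{equation}
By \eqref{PV}, this is the required inequality when $\gamma_Q=\eta$. So $H^0(kH)=H^0(kD)$ for all $k$.

\medskip
\noindent\textbf{Step 5}. Write $H=K_V+\Lambda+M_1+sP_V$, with $\Lambda=\sum\lambda_QQ$ supported on $\Sigma_V$. We show that
\begin{equation}\label{three}
\lambda_Q\ge\max\{0,1-\gamma_Q\},\qquad\sigma_Q(H)>\lambda_Q-1,\qquad 2H-K_V\text{ is big.}
\end{equation}

The inequality $\lambda_Q\ge1-\gamma_Q$ is \eqref{PV}. If $E$ attains the maximum defining $\gamma_Q$, then
$$\lambda_Q=1-\frac{1-b_E-\alpha(E)-s\mult_EN}{e_E}\ge0.$$
This proves the first assertion.

Let $A$ be ample on $V$ and $A_X=\sum_E\ord_E(A)E$. Every section of $k(H+\ep A)$ is a section of $k(D+\ep A_X)$. So it satisfies the inequality in \eqref{bound}, with $D+\ep A_X$ in place of $D$. Let $\ep\to0$ and use the lower semicontinuity of $\sigma_{v_Q}$. We get $\sigma_Q(H)\ge\lambda_Q-1+c(v_Q)$ for $Q\subset\Sigma_V$. This proves the second assertion.

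If $\lambda_Q=0$, then some $E$ attains the maximum and has $\mult_EN=0$. Hence $\mult_E(D+L)=e_E\mult_Q(H+P_V)$. So, for fixed $k$ and $b\gg0$, we have $H^0(k(D+L))\subset H^0(k(H+P_V+b\Lambda))$. By the definition of $\K_1$, the divisor $H+P_V+b\Lambda$ is big. Therefore $2H-K_V=H+\Lambda+M_1+sP_V$ is big.

\medskip
\noindent\textbf{Step 6}. We round $B_V$ down and apply Lemma \ref{fano}.

The coefficients of $B_V$ with $\gamma_Q>\frac12$ have bounded denominators. By Lemma \ref{gap}, so do those of the rigid components. Choose a bounded $k$ that clears these denominators and satisfies $(1+s)/k\le\delta/2$. Let $H'$ be obtained from $H$ by replacing $B_V$ with $B'=\lf kB_V\rf/k$. Then $H'$ has bounded denominators, $2H'-H$ is pseudo-effective, and $0\le H-H'\le\Lambda$.

We have $\sigma_Q(H')\ge\sigma_Q(H)-\mult_Q(H-H')$. By \eqref{three}, the second part of Lemma \ref{mm} applies to $H'$. It gives a model $V_1$ on which the pushforward $H'_1$ is semi-ample. Hence
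$$\kappa(H')=\kappa_\sigma(H')\ge\kappa_\sigma(H)\ge\kappa(H),$$
and so $I(H')=I(H)=I(D)$. The divisor $4H'-K_V=2(2H'-H)+(2H-K_V)$ is big. Thus $V_1$ is of Fano type over the ample model of $H_1'$.

Finally, let $v=\ord_E$ for any prime divisor $E$ over $V_1$. Lemma \ref{ineq}(3), the negativity lemma for $M$, and Lemma \ref{ineq}(1) give
\begin{align*}
(1+s)\,a(v,V_1,0)&\ge\ell_v(\omega_V)+s\ell_v(\theta_V)+v(M)-v(H_1')\\
&\ge\ell_v(\omega_V)+s\ell_v(\theta_V)+v(M)-v(H')\ \ge\ a(v,V,B')\ \ge\ \tfrac1k.
\end{align*}
So Lemma \ref{fano} applies to $H_1'$, and the proposition follows.
\end{proof}

\section{Effective Iitaka fibrations for algebraically integrable foliations}\label{s5}

Adjunction for adjoint foliated structures is developed in \cite{Cas24,CLSS26}. We prove the case that we need.

\begin{lem}\label{adj}
Let $(X,\Ff,B)$ be lc, with $X$ $\Qq$-factorial and $\Ff$ algebraically integrable. Assume that $ps$, $pB$ and $psB$ are integral. Let $S$ be a component of $\lf B\rf$ such that $(X,S)$ is plt. For suitable $\omega$ and $\theta$, the divisor $D|_S$ is attached to an lc triple $(S,\Ff_S,B_S)$ with $\Ff_S$ algebraically integrable and $B_S\in\Phi(p)$.
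\end{lem}
\begin{proof}
Choose a basis of $\K_0$ adapted to $\ord_S$ and complete it to an adapted basis of $\K$. Let $\omega_0$ and $\omega$ be the corresponding forms $d\log$. Then $\mult_SD=0$. Let $\omega_S$ be the residue of $\omega$. Let $\omega_{0,S}$ be the residue of $\omega_0$ if $S$ is invariant, and its restriction otherwise. Up to a constant, $\omega_{0,S}$ is a non-zero product of logarithmic differentials, so it defines an algebraically integrable foliation $\Ff_S$. Put $\theta_S=\omega_S/\omega_{0,S}$ and
$$a_v=\ell_v(\omega_S)+s\ell_v(\theta_S)-v(D|_S).$$

Let $(U,\Sigma)$ be a log smooth model with $S\subset\Sigma$, and put $\Sigma_S=(\Sigma-S)|_S$. The residue or restriction of a local generator of the saturated line spanned by $\omega_0$ in $\Omega^q_U(\log\Sigma)$ is a logarithmic form on $S$. Hence
\begin{equation}\label{res}
(K_\Ff+\Sigma^n)|_S\ge K_{\Ff_S}+\Sigma_S^n.
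\end{equation}
On a toroidal model, the residue map $f^*\Omega_Z(\log\Sigma_Z)|_S\to\mathcal O_S$ is either zero or surjective. Its kernel is a subbundle of $\Omega_S(\log\Sigma_S)$ defining $\Ff_S$. So \eqref{res} is then an equality, and Lemma \ref{ineq}(1) applies on $S$. Take such a model with $\Sigma$ containing the exceptional divisors and the transform of $B$. The pullback of $D$ is at most $K_U+\Sigma+s(K_\Ff+\Sigma^n)$, with equality along $S$. Restricting to $S$ gives $a_v\ge0$ for all $v$.

Let $Q\subset S$ be a prime divisor. Near its generic point, the plt pair $(X,S)$ has a log smooth quasi-\'etale cover. Let $e$ be the ramification index along $Q$ of the induced cover of $S$. On the cover, $pD$ is Cartier, so $ea_Q\in\frac1p\Zz$. Applying \eqref{res} on the cover with $\Sigma=S$ gives $ea_Q\le1+s\iota(Q)$. By \eqref{coef}, the divisor $B_S$ defined by $(1+s\iota(Q))(1-\mult_QB_S)=a_Q$ has the required properties.
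\end{proof}

\begin{lem}\label{norm}
Let $g\colon X\to T$ be a contraction of projective varieties with $\dim X\le d$. Let $S\subset X$ be a horizontal prime divisor that has coefficient $1$ in some lc Calabi--Yau pair on the generic fiber. Let $R\sim_{\Qq,T}0$ be an integral divisor whose support does not contain $S$. If $R|_{S^\nu}$ defines the Iitaka fibration on the normalization $S^\nu$, then $m'R$ defines the Iitaka fibration for some $m'=m'(d)$.
\end{lem}
\begin{proof}
Let $S^\nu\to T'\to T$ be the Stein factorization, and $n=\deg(T'/T)$. After adding a principal divisor to $R$, we may assume that $R|_{S^\nu}\ge0$. Then $R|_{S^\nu}$ vanishes over the generic point of $T$. Let $k$ be the order of $R$ on the generic fiber of $g$. It is also the order on the geometric generic fiber. Write $kR=\ddiv\varphi$ on the generic fiber. Then $c=\varphi|_S$ lies in $\K(T')^*$.

Extend the ground field of the generic fiber to $\K(T)(z)$, where $z$ is a variable, and adjoin $(z\varphi)^{1/k}$. This cover is quasi-\'etale and geometrically integral. The function field of a divisor over $S$ contains $\K(T')(z)((zc)^{1/k})$, which has degree $nk$ over $\K(T)(z)$. By Theorem \ref{birkar}(4), $nk$ is bounded.

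Write $kR\sim g^*H$. The pullback of $H$ to $T'$ defines the Iitaka fibration. Let $u_0,\dots,u_l$ be a basis of its sections, and let $\phi_1,\dots,\phi_n$ be the embeddings of $\K(T')$ in $\overline{\K(T)}$ over $\K(T)$. Norms of these sections lie in $H^0(nH)$. So the polynomial
$$\prod_{j=1}^n\Big(x_0+\sum_{i=1}^l\phi_j(u_i/u_0)\,x_i\Big)$$
has coefficients in the field $\K'$ generated by the ratios of elements of $H^0(nH)$. An automorphism $\psi$ of $\overline{\K(T)}$ over $\K'$ permutes the factors. Thus $\psi\phi_1=\phi_j$ for some $j$ on the field $\Cc(u_1/u_0,\dots,u_l/u_0)$, which contains $I(H)$. Each $\phi_j$ is the identity on $I(H)$, so $\psi$ fixes $I(H)$. Hence $I(H)\subset\K'$, and $nkR$ defines the Iitaka fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We prove the theorem by induction on $d$, together with the following statement:
\begin{equation}\label{nv}
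\text{if $B$ is rational and $D$ is pseudo-effective, then $\kappa(D)\ge0$.}
\end{equation}
Both are trivial for $d=0$. We may assume that $1\in\Gamma$ and that $(X,\Ff,B)$ is toroidal.

\medskip
\noindent\textbf{Step 1}. Suppose that $ps$, $pB$ and $psB$ are integral, $D$ is pseudo-effective, and some component $S$ of $\lf B\rf$ is rigid for $D$. We show that a multiple of $D$ depending only on $d,p,s$ defines the Iitaka fibration.

After a modification, Proposition \ref{zar} and Lemma \ref{mm} give a model $X_1$ on which $D_1$ is nef. The triple on $X_1$ is lc, since $v(D_1)\le v(D)$ for all $v$. As $\sigma_S(D)=0$, the divisor $S$ is not contracted and $(X_1,S)$ is plt. By Lemma \ref{adj} and induction, $m_1D_1|_S$ defines the Iitaka fibration for a bounded multiple $m_1$ of $p$.

The divisor $S$ is also rigid for $D_1$. For $b\gg0$, run an MMP with scaling for $D_1-S+bD_1$, which is the canonical divisor of a generalized dlt pair. By the bound on the lengths of extremal rays, every step is $D_1$-trivial. The MMP ends with a Mori fiber space $X_2\to T$ such that $D_2\sim_{\Qq,T}0$ and $S$ is ample over $T$. Since $D_1$ and $D_2$ have the same pullback, $m_1D_2|_{S^\nu}$ defines the Iitaka fibration.

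The pair $(X_2,S)$ is lc, and $D_2-K_{X_2}-S$ is pseudo-effective. So $-(K_{X_2}+S)$ is ample or $\Qq$-linearly trivial over $T$. Hence $S$ has coefficient $1$ in an lc Calabi--Yau pair on the generic fiber, and Lemma \ref{norm} applies to $R=m_1D_2$.

\medskip
\noindent\textbf{Step 2}. We prove \eqref{nv}.

If a component of $\lf B\rf$ is rigid, use Step 1. Otherwise we can lower all coefficients of $\lf B\rf$ slightly and keep $D$ pseudo-effective. Then Proposition \ref{klt} applies.

\medskip
\noindent\textbf{Step 3}. We treat an arbitrary $B\in\Gamma$ with $\kappa(D)\ge0$.

Choose $j$ with $js\in\Zz$ and $H^0(jD)\ne0$. Then $D-\frac1j\{jD\}$ is pseudo-effective, so $\{jD\}$ has no rigid component. Thus the rigid components of $B$ have rational coefficients. These lie in the finite set $\Gamma_0$ of Lemma \ref{gap}.

Choose a bounded $k$ that clears the denominators of $\Gamma_0\cap\Qq$, with $2(1+s)/k\le\delta$ and $2/k\le\min(\Gamma\setminus\{0\})$. Obtain $B'$ and $B''$ from $B$ by replacing each non-rigid coefficient $b$ by $(\lceil kb\rceil-1)/k$ and $(\lceil kb\rceil-2)/k$ respectively. Let $D'$ and $D''$ be the attached divisors. By Lemma \ref{gap}, $D''$ is pseudo-effective, so $\kappa(D'')\ge0$ by \eqref{nv}. Since
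$$\tfrac12(D+D'')\le D'\le D,$$
we have $I(D')=I(D)$. Now $kB'$ is integral, and every component of $\lf B'\rf$ is rigid for $D'$. By Proposition \ref{klt} or Step 1, a bounded multiple of $D'$ defines the Iitaka fibration. So does the same multiple of $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{family}]
Let $\Ff$ be induced by $f$. Since $f$ is flat with reduced fibers, $K_\Ff=K_{X/Z}$. Also $B=B^n$, so $K_\Aa=K_X+B-tf^*K_Z$. The pair $(X,B)$ is lc, so $\Aa$ is lc by Lemma \ref{ineq}(2). Apply Theorem \ref{main}(1).
\end{proof}

\section{Effective Iitaka fibrations on non-uniruled varieties}\label{s6}

The use of the Beauville--Bogomolov decomposition to bound characters in the next lemma is in the spirit of \cite{OAIb,OAIc}.

\begin{lem}\label{torsion}
Let $Y$ be a projective $\Qq$-factorial klt variety of dimension at most $d$ with $K_Y\sim_\Qq0$. If $\mathcal E\subset T_Y$ is saturated and $K_{\mathcal E}\equiv0$, then $pK_{\mathcal E}\sim0$ for some $p=p(d)$.
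\end{lem}
\begin{proof}
By \cite{GGK19,HP19}, $Y$ has a quasi-\'etale cover $A\times\prod Y_i$, where $A$ is abelian and each $Y_i$ is an irreducible Calabi--Yau or symplectic variety. Let $\tilde Y\to Y$ be its Galois closure, with group $G$. Write $T_{\tilde Y}=\mathcal O^{\dim A}\oplus\bigoplus\mathcal T_i$ accordingly.

By \cite{GGK19}, saturated subsheaves of slope $0$ are parallel for the singular Ricci-flat metric. The restricted holonomy is a product of groups acting irreducibly on the $\mathcal T_i$. So any such subsheaf is the sum of a trivial summand of $\mathcal O^{\dim A}$ and some of the $\mathcal T_i$. In particular, $G$ permutes the $\mathcal T_i$, and the pullback of $\mathcal E$ has trivial determinant. It suffices to bound the order of the character by which $G$ acts on a generator of this determinant.

Let $h=g^{d!}$ with $g\in G$. It preserves every summand. Its eigenvalues on the trivial summand have bounded order, because $h$ acts on the lattice of the Albanese variety, which has rank at most $2d$. It also acts on the algebraic closure of $\K(Y_i)$ in $\K(\tilde Y)$, which is the field of first integrals of the summands other than $\mathcal T_i$. This field has Kodaira dimension $0$, and its canonical form generates $\det\mathcal T_i^*$. The quotient by $h$ of a smooth equivariant model is a klt pair of Kodaira dimension $0$ with standard coefficients. By Proposition \ref{cbf} with $\K'=\Cc$, a bounded power of the canonical form is $h$-invariant. So the character has bounded order.
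\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuni}]
Since $X$ is not uniruled, $K_X$ is pseudo-effective, and $\kappa(X)\ge0$ by Theorem \ref{input}(1). By \cite{CP19}, on a smooth projective variety with pseudo-effective canonical divisor, every torsion-free quotient of the cotangent bundle has pseudo-effective determinant. So $K_\Ff$ is pseudo-effective. Hence $\lf D\rf-K_X$ and $2\lf D\rf-D$ are pseudo-effective.

Put $\K_1=I(K_X+D)$, which contains $I(D)$. We will show that the ratios of sections of a bounded multiple of $\lf D\rf$ generate $\K_1$. This proves the theorem.

Choose a smooth projective model $V$ of $\K_1$ and a resolution $\pi\colon\hat X\to X$ with a morphism $g\colon\hat X\to V$. By flattening, we may assume that each prime divisor whose image in $V$ has codimension at least $2$ is $\pi$-exceptional. Put $\hat L=\pi^*(\lf D\rf-K_X)$ and $\hat D=K_{\hat X}+\hat L$.

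\medskip
\noindent\textbf{Step 1}. We study the geometric generic fiber $Y$ of $g$.

Let $G$ be the sum of two effective divisors that are $\Qq$-linearly equivalent to $K_{\hat X}$ and to $\pi^*D$. Its support contains the $\pi$-exceptional divisors. Let $\Xi$ be the support of $G|_Y$. Then $\kappa(Y,\Xi)=0$. So a good minimal model $Y_0$ of $(Y,\ep\Xi)$, for small $\ep$, contracts exactly $\Xi$. On $Y_0$, both $K_{Y_0}$ and the pushforward of $\pi^*D|_Y$ are $\Qq$-linearly trivial. Since $\Xi$ is contracted, any pseudo-effective divisor supported on $\Xi$ equals its negative part, and so is effective.

Extend $\Ff$ to a saturated subsheaf of $T_{\hat X}$, and let $\mathcal E=\Ff|_Y\cap T_Y$. The quotient $\Ff|_Y/\mathcal E$ embeds in the trivial normal bundle of $Y$. So $K_\Ff|_Y\sim K_{\mathcal E}+C$ with $C\ge0$. By \cite{CP19}, $K_{\mathcal E}$ is pseudo-effective. It follows that $R$ vanishes on $Y_0$. If $b>0$, then $C$ vanishes there too, and $K_{\mathcal E}\equiv0$ on $Y_0$.

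By Lemma \ref{torsion}, there is a bounded $p$ such that $pK_{\hat X}$ and $p\hat L$ are linearly trivial on $Y_0$. After adding principal divisors divided by $p$, we may assume that $K_{\hat X}|_Y$ and $\hat L|_Y$ are effective and supported on $\Xi$. If $V$ is a point, we are done.

\medskip
\noindent\textbf{Step 2}. We descend to $V$.

For a divisor $A$ on $\hat X$, define $A_V$ by $\mult_QA_V=\min_E(\mult_EA)/e_E$. Here $E$ runs over the prime divisors with $g(E)=Q$, and $e_E=\mult_Eg^*Q$. This operation is superadditive.

We claim that $A_V$ is pseudo-effective if $A$ is pseudo-effective and $A|_Y$ is supported on $\Xi$. By Step 1, the horizontal part of $A$ is effective and is contained in $N_\sigma(A)$. So the vertical part is pseudo-effective. Hence $g^*A_V+F$ is pseudo-effective for an effective vertical $F$ that contains no whole fiber over a codimension one point. If such an $F$ is non-zero, one of its components is covered by $g$-contracted curves on which $F$ is negative (cf.\ \cite[III.5]{Nak04}). That component lies in the negative part. Apply this after subtracting the common part of $F$ and $N_\sigma(g^*A_V+F)$. We get $F\le N_\sigma(g^*A_V+F)$, which proves the claim.

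Put $J=(K_{\hat X})_V$ and $H=\hat D_V$. Then $J$ and $\hat L_V$ are pseudo-effective, and $H\ge J+\hat L_V$. The divisor $G_V$ is big and $3\hat D-G$ is pseudo-effective, so $H$ is big. If $p$ divides $m$, sections of $mH$ give sections of $m\lf D\rf$ on $X$. So it suffices to show that a bounded multiple of $H$ defines a birational map.

Enlarge $p$, let $\xi$ be a generator of degree $p$ for the generic fiber with zero boundary, and let $pM$ give $\mm_\xi$. As in Step 4 of Proposition \ref{klt}, we have
$$\mult_EK_{\hat X}=e_E\big(\mult_Q(K_V+M)+1\big)+\alpha(E)-1,\qquad\alpha(E)\in\tfrac1p\Zz_{\ge0}.$$
Thus $J=K_V+B_V+M$, where $1-\mult_QB_V=\gamma_Q:=\max_E(1-\alpha(E))/e_E$. We take $V$ so high that $pM$ is Cartier and nef on $V$ and $B_V$ has snc support. We take $\hat X$ so high that it contains a divisor with $\alpha=0$ over each component of $B_V$. Then $B_V\in\Phi(p)$ and $\lf B_V\rf=0$.

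\medskip
\noindent\textbf{Step 3}. We round $J$ and $H$ down.

Apply Lemma \ref{gap} to $J$, with the zero foliation. After decreasing $\delta$, no $Q$ with $\gamma_Q<\delta$ is rigid. If $C_1$ is the sum of these $Q$, then $J-\delta C_1$ is pseudo-effective.

For each $Q$ choose $E$ computing $\mult_QH$. Let $C_2$ be the sum of the $Q$ for which $e_E>2/\delta$. Outside $C_2$, the divisor $H$ has bounded denominators. If $Q$ lies in $C_2$ but not in $C_1$, then
$$\mult_Q(H-J-\hat L_V)\ge\gamma_Q-1/e_E\ge\delta/2.$$
So $H-\frac\delta2C_2\ge J-\frac\delta2C_1+\hat L_V$ is pseudo-effective. For a suitable bounded multiple $k$ of $p$, put
$$H'=\lf kH\rf/k,\qquad J'=K_V+\lf kB_V\rf/k+M.$$
Then $2H'-H$ and $J'$ are pseudo-effective. Hence $H'$ is big, and $2H'-J'$ and $2H'-K_V$ are pseudo-effective.

\medskip
\noindent\textbf{Step 4}. We conclude with a rounding argument in the style of \cite{Bir23a}.

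Take a log resolution $\mu\colon V'\to V$ with $\mu^*(kH')\sim_\Qq A+F$, where $A$ is ample and $F\ge0$. Let $B''$ be the transform of $\lf kB_V\rf/k$ plus $(1-\frac1k)\mathrm{Exc}(\mu)$. We may assume that $B''+F$ has snc support. The divisor $J''=K_{V'}+B''+\mu^*M$ is at least $\mu^*J'$. So the integral divisor
$$N=2kJ''+\mu^*(kH')-\lf F\rf$$
is big. It is $\Qq$-linearly equivalent to $2k(K_{V'}+\Delta)$, where $\Delta$ is $B''+\frac1{2k}\{F\}$ plus a general member of $|\mu^*M+\frac1{2k}A|_\Qq$. The pair $(V',\Delta)$ is $\frac1{2k}$-lc. By Theorem \ref{birkar}(2) on a minimal model, $|m_1N|$ is birational for a bounded $m_1$. Hence $|m_1k(2J'+H')|$ is birational.

For a bounded multiple $m$ of $k$, the divisor $mH'-K_V-(2d+1)m_1k(2J'+H')$ is big. By \cite[Lemma 2.3.4]{HMX13}, $mH'-K_V$ is potentially birational and $|mH'|$ is birational. Since $H'\le H$, the theorem follows.
\end{proof}

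\begin{proof}[Proof of Theorem \ref{main}(2)]
Pass to a resolution, with boundary $\pi_*^{-1}B+\mathrm{Exc}(\pi)$. This does not change the sections of the multiples of $D$. Choose a positive integer $a$ with $as\in\Zz$ and $a\gamma\ge1$ for all non-zero $\gamma\in\Gamma$. Then Theorem \ref{nonuni} applies to $aD$.
\end{proof}

\end{document}
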